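# The exact approximation thresholds for clearing with credit default swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of approximate clearing in financial networks with credit default swaps at every fixed rational error $E>0$. On general networks the problem is PPAD-complete for $E<\gamma=0.27124\ldots$ and solvable in polynomial time for $E>\gamma$. If all protection sellers are solvent ex ante, the same holds with the threshold $\beta=0.16071\ldots$. This closes both windows left open by Čertík. The same algorithmic method finds a $0.0981$-Nash equilibrium of any two-action polymatrix game, a problem known to be PPAD-hard below $0.088$.

## 1. Introduction

### The problem

A *network* consists of banks with external assets $e_i\ge0$, debts $c_{ij}\ge0$ with $i\ne j$, and credit default swaps (CDSs). A CDS has a writer $i$, a holder $j$ and a reference $k$, all distinct, and a notional $c_{ij}^k$. All data are rational, and there are no default costs. For recovery rates $x\in[0,1]^n$ put
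$$\ell_{ij}(x)=c_{ij}+\sum_k c_{ij}^k(1-x_k),\qquad L_i=\sum_j\ell_{ij},\qquad A_i=e_i+\sum_j x_j\ell_{ji}.$$
The clearing map is $\Phi_i=\min(1,A_i/L_i)$, with $\Phi_i=1$ where $L_i=0$.

A bank is *ex-ante solvent* if $e_i>L_i(0)$. A network is *writer-solvent* if every CDS writer is ex-ante solvent. It is *non-degenerate* if every bank has positive external assets or owes a positive debt.

Following [C], a **(W)-$E$ vector** satisfies $|x_i-\Phi_i(x)|\le E$ for all $i$. An **(I)-$E$ vector** also has $x_i=1$ at every ex-ante solvent bank.

### Previous results

Without CDSs, clearing takes polynomial time [EN]. With CDSs, Schuldenzucker, Seuken and Battiston [SSB] proved PPAD-completeness for a small constant error. Ioannidis, de Keijzer and Ventre [IKV] gave an explicit constant. Dohn, Hansen and Klinkby [DHK] gave a larger one for a notion with an exact solvency clause, which we do not study.

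The best previous bounds for (I) and (W) are those of Čertík [C], who poses the two gaps as his first open problem.

| Networks | Hard below [C] | Polynomial above [C] | Exact threshold (this paper) |
|---|---|---|---|
| writer-solvent | $0.15767\ldots$ | $0.17157\ldots$ | $\beta=0.16071\ldots$ |
| general | $0.25299\ldots$ | $0.28336\ldots$ | $\gamma=0.27124\ldots$ |

That paper also proves barriers on both sides. No algorithm of bounded radius improves either upper bound for (I). Unless PPAD $\subseteq$ FP, no Pure-Circuit reduction with interval-certified gadgets improves the writer-solvent hardness bound.

### New results

Let $\beta$ be the real root of $E^3-5E^2+7E-1$. Let $\gamma$ be the algebraic number defined in Lemma 1. Both are irrational, so the next two theorems cover every rational error.

**Theorem A.** Fix a rational $E>0$. On writer-solvent networks, finding an (I)-$E$ vector and finding a (W)-$E$ vector are PPAD-complete if $E<\beta$, and take polynomial time if $E>\beta$. Hardness holds for non-degenerate networks with a single CDS writer.

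**Theorem B.** Fix a rational $E>0$. On general networks, both problems are PPAD-complete if $E<\gamma$, and take polynomial time if $E>\gamma$. Hardness holds for non-degenerate networks.

The method also bears on a question of Deligkas, Fearnley, Hollender and Melissourgos [DFHM]. They ask for the threshold for $\varepsilon$-Nash equilibria in two-action polymatrix games, and give hardness below $0.088$ and an algorithm at $1/3$. I know of no better algorithm for this class.

**Theorem C.** For every fixed $\varepsilon>(3\sqrt3-5)/2=0.09807\ldots$, an $\varepsilon$-Nash equilibrium of a two-action polymatrix game, with each player's total payoff in $[0,1]$, can be found in polynomial time.

Theorem C is not shown to be tight. The range between $0.088$ and $0.0981$ remains open.

### Ideas and credit

There are three new ingredients.

1. **Cores.** The algorithm shrinks an interval for every bank until no interval can move. It then replaces each interval by its *core*, the points close to both endpoints, and shrinks again. The core step is valid only after the whole network has stalled, so the algorithm is not local.
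2. **Noise cancellation.** The AND gadgets read a noisy value twice, directly and through an inverter, so that the errors cancel. Interval certificates cannot see this correlation.
3. **A matching PURIFY gadget.** On general networks we take an OR of finitely many tests, one for each possible position of an undetermined signal. It works up to the error at which the core step becomes possible.

From [C] we take interval shrinking and its ratio bounds, the signal-restoring gates, scaling and calibration copies, and the writer-solvent PURIFY condition $t^3>E$. We reprove what we need. A case split combined with OR gates also appears in the PURIFY gadget of Kanellopoulos and Melissourgos [KM], who found the exact threshold for generalized circuits.

We use two results without proof. First, finding (I)-$E$ and (W)-$E$ vectors is in PPAD on all networks for every rational $E>0$ [C, Theorem 9.1]. Second, the following problem is PPAD-complete [DFHM, Theorem 2.1].

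**Pure-Circuit.** Each variable is the output of exactly one gate, and each gate has three distinct variables. Assign values in $\{0,1,\bot\}$ so that:

- a NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$;
- a PURIFY gate, which has one input and two outputs, has at least one output in $\{0,1\}$, and copies an input in $\{0,1\}$ to both outputs.

## 2. The constants

Throughout, $H=1-E$.

### 2.1 The constant $\beta$

For $0<E<3-2\sqrt2$, let $t$ be the larger root of $t^2-Ht+E$. It decreases with $E$, and $E=t(1-t)/(1+t)$. Put $\lambda=1-t$ and $\lambda'=E+t$. Then $E<\lambda<\lambda'<H$, and
$$(w-E)(1-w)-E=(w-\lambda)(\lambda'-w).\tag{1}$$
Let $\beta$ be the error at which $t+t^2+t^3=1$. There $t=0.54368\ldots$ and $\beta=t^3$, which is the root named in the introduction. Substituting $E=t(1-t)/(1+t)$ gives
$$E<\beta\iff t+t^2+t^3>1\iff \sqrt{t/E}>\frac1t\iff\frac{H(t+E)}{2E}>\frac1t.\tag{2}$$
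The same equivalences hold with all inequalities reversed.

### 2.2 The constant $\gamma$

For general networks it suffices to consider $E\in J=[0.271,0.2713]$. Let
$$G(w)=H(w-E)(1-w)^2-E^2w.$$
This cubic has positive leading coefficient. It is negative at $E$, $H$ and $1$, and positive at $0.53$. So it has exactly two roots $y,z$ in $[E,1]$, with $E<y<0.53<z<H$. On $[E,1]$ it is positive exactly between them.

For fixed $w\in(E,1)$, $G(w)$ decreases with $E$, so $y$ increases with $E$. Evaluating $G$ gives
$$0.359<y(0.271)<0.3591,\qquad 0.3601<y(0.2713)<0.3602.$$
Define
$$\nu=\frac{1-y}{E},\qquad s=H\nu,\qquad m=\frac{Es}{s-1},\qquad \Delta=\Big(H-\frac{y}{\nu m}\Big)(1-m)-E(1-y).$$
Then $s$ decreases with $E$, with $s(0.271)>1.724$ and $s(0.2713)<1.719$. On all of $J$,
$$0.359<y<0.3602,\qquad 1.7184<s<1.7244,\qquad 0.645<m<0.649.\tag{3}$$

**Lemma 1.** $\Delta$ has exactly one zero $\gamma$ in $J$. It is positive to the left of $\gamma$ and negative to the right. The number $\gamma$ is irrational.

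*Proof.* Substituting $y=1-Es/H$ turns $G(y)=0$ into
$$f:=Es^3-H^2s^2-EHs+H^2=0.$$
This gives $y/(\nu m)=Es/(H(s+1))$. Also $1-m=(Hs-1)/(s-1)$. Hence
$$H(s^2-1)\Delta=q-Ef=q,\qquad\text{where } q(E,s)=H(2H^2-1)s^2+2E^2s-H^3.$$
In the range (3), $q$ increases with $s$, and $\partial q/\partial E=-(6H^2-1)s^2+4Es+3H^2<0$. So $q(E,s(E))$ is strictly decreasing. It changes sign, because $q(0.271,1.724)>0>q(0.2713,1.719)$.

Finally, $Hf+q=Es\,\big(Hs^2-H(1+H)s+2E-H^2\big)$. The resultant in $s$ of the last factor and $q$ is $2H$ times
$$H^9+2H^8-9H^7-8H^6+15H^5+10H^4-35H^3+38H^2-20H+4.$$
So $1-\gamma$ is a root of this monic integer polynomial. It is not an integer, so it is irrational. ∎

## 3. The algorithm

A solution for one error is a solution for every larger error. It therefore suffices to take a rational $E$ slightly above the threshold and any rational $\delta>0$, and to find an (I)-$(E+\delta)$ vector.

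Fix the ex-ante solvent banks at $1$, and restrict every other coordinate to $[E,H]$. If $L_i$ is now identically zero, replace $A_i$ and $L_i$ by $1$. For each remaining bank:

- $A_i$ is a nonnegative combination of terms $1$, $x_j$, $1-x_k$ and $x_j(1-x_k)$;
- $L_i$ is a nonzero nonnegative combination of terms $1$ and $1-x_k$.

In the writer-solvent case, $L_i$ is constant and $A_i$ has no product terms.

Consider a box $B=\prod_i[l_i,u_i]$ with all intervals in $[E,H]$. Define $A_i^\pm$ and $L_i^\pm$ by giving every factor its largest ($+$) or smallest ($-$) value on $B$. Put $Q_i^-=A_i^-/L_i^+$ and $Q_i^+=A_i^+/L_i^-$. Shrinking $B$ can only raise $Q_i^-$ and lower $Q_i^+$.

Call $B$ **stable** if, for every $i$,
$$l_i\le Q_i^-+E+\delta,\qquad u_i\ge\min(1,Q_i^+)-E-\delta.$$
The full box is stable. A stable box that is a single point is an (I)-$(E+\delta)$ vector.

Call $B$ **tight** if every $i$ with $l_i<u_i$ satisfies
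$$l_i>Q_i^-+E,\qquad u_i<\min(1,Q_i^+)-E.\tag{4}$$

**Procedure TIGHTEN.** While some $i$ with $l_i<u_i$ violates (4), move an offending endpoint inward by $\min(\delta,u_i-l_i)$.

Each step preserves stability. After at most $n(1+1/\delta)$ steps the box is tight. Every endpoint is an initial endpoint plus an integer multiple of $\delta$, so the running time is polynomial.

### 3.1 The shape of a tight box

**Lemma 2.** Let $K\ge1$, $a\ge0$ and $w=E+1/K$. Suppose
$$a+E\le l<u\le\min(1,Ka)-E.$$
Then $w<H$, and $(l,u)$ is a convex combination of $(w,H)$ and points $(x,x)$ with $x\in[E,H]$. In particular,
$$\frac ul\le\frac Hw,\qquad\frac{1-l}{1-u}\le\frac{1-w}E.$$

*Proof.* We have $0<u-l\le\min(1,Ka)-a-2E\le 1-1/K-2E=H-w$. Thus $K>1/(1-2E)$.

The point $(l,u)$ lies in the triangle given by $l\le u\le H$ and $u+E\le K(l-E)$. Its vertices are $(w,H)$, $(H,H)$ and $(x_0,x_0)$, where $x_0=E(K+1)/(K-1)\in[E,H]$. After clearing denominators, the two last claims are affine inequalities in $(l,u)$, and they hold at all three vertices. ∎

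Let $\rho=\max_i u_i/l_i$ and $\sigma=\max_i(1-l_i)/(1-u_i)$. Define the *spread* of $B$ as $\max(\rho,\sigma)$ in the writer-solvent case and as $\rho\sigma^2$ in the general case. Shrinking a box does not increase its spread.

From now on, $w_0$ denotes $\lambda$ in the writer-solvent case and $y$ in the general case.

**Lemma 3.** Let $B$ be tight and not a point. Let $K$ be its spread and $w=E+1/K$. Then $w\in[\lambda,\lambda']$ in the writer-solvent case and $w\in[y,z]$ in the general case. Every $(l_i,u_i)$ is a convex combination of $(w_0,H)$ and points $(x,x)$ with $x\in[E,H]$.

*Proof.* Comparing term by term gives $Q_i^+\le KQ_i^-$. So Lemma 2 applies, with $a=Q_i^-$, to every interval of positive length. Hence $w<H$, $\rho\le H/w$ and $\sigma\le(1-w)/E$.

In the general case this gives $1/(w-E)\le H(1-w)^2/(wE^2)$, that is, $G(w)\ge0$.

In the writer-solvent case, $H/w\le(1-w)/E$ because $w\in[E,H]$. So $1/(w-E)\le(1-w)/E$, and (1) applies.

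The last claim follows from Lemma 2, since $(w,H)$ lies between $(w_0,H)$ and $(H,H)$. ∎

So TIGHTEN turns any stable box of small spread into a solution. The next step produces such a box.

### 3.2 Cores

Fix $U,V,U',V'\ge1$. The **core** of $[l,u]$ is the set of $x\in[l,u]$ with
$$x\le Ul,\qquad 1-l\le V(1-x),\qquad u\le U'x,\qquad 1-x\le V'(1-u).\tag{5}$$
In the general case put $K=UVV'$ and $K'=U'VV'$. In the writer-solvent case put $K=\max(U,V')$ and $K'=\max(U',V)$.

Say that $(U,V)$ *absorbs* $K$ if $U\ge H/w$ and $V\ge(1-w)/E$ for $w=E+1/K$.

**Lemma 4.** Suppose that $(U,V)$ absorbs $K$, that $(U',V')$ absorbs $K'$, and that $[w_0,H]$ has a nonempty core. If $B$ is tight and stable, then the product $C$ of the cores of its intervals is a nonempty stable box. It has $\rho\le U'$ and $\sigma\le V'$.

*Proof.* The conditions defining the core are affine in $(l,x,u)$ and hold when $l=x=u$. By Lemma 3, every core is nonempty. The core of $[l,u]$ is $[l',u']$, where
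$$l'=\max\{l,\ u/U',\ 1-V'(1-u)\},\qquad u'=\min\{u,\ Ul,\ 1-(1-l)/V\}.$$
This gives the bounds on $\rho$ and $\sigma$. Applying (5) term by term gives
$$Q_i^+(C)\le K\,Q_i^-(B),\qquad Q_i^+(B)\le K'\,Q_i^-(C).$$
Fix a bank and drop its index. If $l=u$, stability is inherited from $B$. So assume $l<u$, in which case (4) holds for $B$.

*Upper endpoint.* Put $b=\min(1,Q^+(C))-E$. We need $u'\ge b-\delta$, which is clear if $b\le l$. Otherwise apply Lemma 2 to $(l,b)$, with $a=Q^-(B)$ and the constant $K$. It gives $b\le Ul$ and $1-l\le V(1-b)$. Hence $u'\ge\min(u,b)$, which is at least $b-\delta$ because $B$ is stable.

*Lower endpoint.* Put $b=Q^-(C)+E$. We need $l'\le b+\delta$, which is clear if $b\ge u$. Otherwise apply Lemma 2 to $(b,u)$, with $a=Q^-(C)$ and the constant $K'$. It gives $u\le U'b$ and $1-b\le V'(1-u)$. Hence $l'\le\max(l,b)\le b+\delta$. ∎

**The algorithm.** Run TIGHTEN on the full box, take cores, and run TIGHTEN again.

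It remains to choose rational parameters for which the result is a point.

**Writer-solvent networks, $E$ slightly above $\beta$.** By (2) there is a rational $K$ with $\sqrt{t/E}<K<1/t$. Take $U=V=U'=V'=K$.

Then $w=E+1/K>\lambda'$, so (1) gives $(1-w)/E<K$. Also $H/w\le\max\{1,(1-w)/E\}\le K$. So absorption holds.

The point $x=1-\sqrt{tE}$ lies in the core of $[\lambda,H]$. The second and fourth conditions of (5) both say $K\ge\sqrt{t/E}$. The other two hold near $\beta$, where $x\approx0.704$, $\lambda\approx0.456$ and $K\approx1.839$.

By Lemma 4, the final box is stable and has spread below $1/t$. By Lemma 3, a tight box that is not a point has spread at least $1/(\lambda'-E)=1/t$. So the final box is a point.

**General networks, $\gamma<E\le0.2713$.** For $x$ slightly below $m$, take
$$U=\frac xy,\qquad V=\frac{1-y}{1-x},\qquad U'=\frac Hx,\qquad V'=\frac{1-x}E.$$
Then $x$ lies in the core of $[y,H]$, and $K=\nu x/y$, $K'=s/x$.

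Since $x<m$, we have $E+1/K'>x$. So $(U',V')$ absorbs $K'$, with strict inequalities.

At $x=m$, the strict absorption conditions for $(U,V)$ read
$$Hy<Em+y/\nu\qquad\text{and}\qquad\Delta<0.$$
The first holds by (3): its left side is below $0.27$ and its right side is above $0.32$. The second holds by Lemma 1. By (3), also $U'V'^2<2$ at $x=m$.

These strict inequalities persist for $x$ slightly below $m$. They persist again when we round the four parameters slightly upward to rationals, and rounding upward only enlarges cores.

By Lemma 4, the final box is stable and has spread below $2$. By Lemma 3, a tight box that is not a point has spread at least $1/(z-E)>1/(1-2E)>2$. So the final box is a point.

This proves the algorithmic parts of Theorems A and B.

## 4. A framework for hardness

### 4.1 Circuits

A *circuit* has nodes with values $x_i\in[0,1]$. Node $i$ has a *gate* $Q_i=A_i/L_i$ with nonnegative rational coefficients, where:

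- $A_i$ is a combination of terms $1$, $1-x_k$, $x_j$ and $x_j(1-x_k)$, with $i,j,k$ distinct in each term;
- $L_i$ is a positive constant plus a combination of terms $1-x_k$ with $k\ne i$.

Call $j$ a *payer* of $i$ if a factor $x_j$ occurs in $A_i$. We require the payer relation to be acyclic. A circuit is *linear* if it has no payers and every $L_i$ equals $1$. An *$E$-solution* satisfies $|x_i-\min(1,Q_i(x))|\le E$ for all $i$.

**Lemma 5.** Fix rationals $0<E'<E<1/2$. Finding an $E$-solution of a circuit reduces to finding a (W)-$E'$ vector of a non-degenerate network. For a linear circuit, all CDSs are written by one ex-ante solvent bank.

*Proof.* Put $\eta=(E-E')/2$. Choose finitely many positive rationals $\tau$ such that the intervals $[(1-\eta)\tau,\tau]$ cover $[1/2,1]$. Create a source, a sink with external assets $1$, and one copy of the circuit for each $\tau$.

In the copy for $\tau$, node $i$ becomes a bank with a scale $S_i>0$. Realize the terms of $S_iA_i$ as follows:

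- the constant term becomes external assets;
- a term $cx_j$ becomes a debt $c$ from $j$ to $i$;
- a term $cx_j(1-x_k)$ becomes a CDS of notional $c$ on $k$, written by $j$ and held by $i$;
- a term $c(1-x_k)$ becomes a CDS of notional $c/\tau$ on $k$, written by the source and held by $i$.

Realize $S_iL_i$ by a debt and CDSs from $i$ to the sink.

Choose the scales as powers of two, in reverse topological order of the payer relation. Make $S_i$ so large that the total notional of $i$'s obligations as a payer is at most $\eta S_i$ times the constant term of $L_i$. Polynomially many bits suffice. Finally, give the source enough external assets to be ex-ante solvent.

In a (W)-$E'$ vector the source recovers at least $1/2$. Select a copy for which its recovery lies in $[(1-\eta)\tau,\tau]$. In that copy, the true asset-to-liability ratio of bank $i$ lies between $\frac{1-\eta}{1+\eta}Q_i\ge(1-2\eta)Q_i$ and $Q_i$. So $|\Phi_i-\min(1,Q_i)|\le2\eta$, and the copy is an $E$-solution. ∎

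Every (I)-vector is a (W)-vector. It therefore suffices to prove that finding $E$-solutions is PPAD-hard in two cases:

- the **linear case**: linear circuits, for each rational $E\in(0,\beta)$, with $w_0=\lambda$;
- the **general case**: all circuits, for each rational $E\in J$ with $E<\gamma$, with $w_0=y$.

### 4.2 Rails

A *gadget* is a feed-forward circuit on some unconstrained input nodes. In the linear case all gadgets are linear. Gadgets on the same inputs can be merged.

Fix two satisfiable conditions $\mathcal A,\mathcal B$ on the inputs. "Under $\mathcal A$" means "in every $E$-solution whose inputs satisfy $\mathcal A$".

An expression *rises by $c$* if, for some $f>0$, it is at most $f$ under $\mathcal A$ and at least $cf$ under $\mathcal B$. It *falls by $c$* if this holds with $\mathcal A$ and $\mathcal B$ exchanged. These ratios multiply when nonnegative expressions are multiplied.

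An *up-rail with bound $w\in[E,H)$* is a node that is at most $w$ under $\mathcal A$ and at least $H$ under $\mathcal B$. A *down-rail* is the same with the conditions exchanged. A rail may be an input node. No node is both an up-rail and a down-rail.

Let $g$ and $h$ be the infima of the bounds of up-rails and of down-rails, over all gadgets. If there is no rail of one kind, define its infimum to be $H$. Call $(\mathcal A,\mathcal B)$ **separable** if $g,h\le w_0$.

Our basic tool is the following rule.

> **(R)** If a numerator $A$ rises by $a$ and a denominator $L$ falls by $b$, then $g\le E+1/(ab)$. If $A$ falls by $a$ and $L$ rises by $b$, then $h\le E+1/(ab)$.

To see the first claim, add an arbitrarily small constant to $L$ if it has none. Scale $A$ so that $A/L\ge1$ under $\mathcal B$. A new node with this gate is at least $H$ under $\mathcal B$. Under $\mathcal A$ it is at most $E+1/(ab)$, up to an arbitrarily small loss. The second claim is symmetric. Because $g$ and $h$ are infima, (R) also applies when $a$ and $b$ are only limits of attainable ratios.

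In this limiting sense, an up-rail $p$ and a down-rail $n$ supply four factors:

| Factor | Behaviour |
|---|---|
| $x_p$ | rises by $H/g$ |
| $1-x_p$ | falls by $(1-g)/E$ |
| $x_n$ | falls by $H/h$ |
| $1-x_n$ | rises by $(1-h)/E$ |

If $g=H$ or $h=H$, the corresponding ratios equal $1$, and we use the constant $1$ for the missing factors.

**Lemma 6 (restoration).** In the linear case, $\min(g,h)<\lambda'$ implies separability. In the general case, $\max(g,h)<z$ implies separability.

*Proof.* Put $M=\max(g,h)$.

In the linear case, let $\varphi(w)=E+E/(1-w)$, which is increasing and fixes $\lambda'$. Applying (R) to $1-x_n$ and to $1-x_p$ gives $g\le\varphi(h)$ and $h\le\varphi(g)$. So $M<\lambda'$ and $M\le\varphi(M)$. By (1), $M\le\lambda$.

In the general case, applying (R) to $x_p(1-x_n)/(1-x_p)$ and to its mirror image gives
$$g\le E+\frac{E^2g}{H(1-g)(1-h)},\qquad h\le E+\frac{E^2h}{H(1-g)(1-h)}.\tag{6}$$
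Hence $G(M)\le0$. Since $M<z$, we get $M\le y$. ∎

### 4.3 What the reduction needs

Fix a rational $w$ slightly above $w_0$. A *wire* is a pair of nodes $(p,n)$. Its value is $0$ if $x_p\le w$ and $x_n\ge H$. Its value is $1$ if $x_p\ge H$ and $x_n\le w$. Otherwise it is $\bot$. Exchanging $p$ and $n$ negates a wire.

If $(\mathcal A,\mathcal B)$ is separable, then some gadget has a wire that is $0$ under $\mathcal A$ and $1$ under $\mathcal B$.

**Lemma 7.** Suppose the following hold for all rational $w>w_0$ close enough to $w_0$.

- **(AND)** For two input wires, the conditions "some input is $0$" and "both inputs are $1$" are separable.
- **(TEST)** For one input wire $(p,n)$, there are finitely many conditions $\mathcal B_j$, each separable from "the wire is $0$", such that $x_p\ge x_n$ implies some $\mathcal B_j$.

Then finding an $E$-solution is PPAD-hard.

*Proof.* By (AND) and negation, we have NOR and OR gadgets. In both, one input equal to $1$ forces the output, whatever the other input is.

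Take one gadget for each $\mathcal B_j$, and combine their outputs by OR gadgets. The resulting gadget $T(p,n)$ outputs $0$ if the wire is $0$, and outputs $1$ whenever $x_p\ge x_n$.

Use $T(p,n)$ and the negation of $T(n,p)$ as the two outputs of PURIFY. Both copy an input in $\{0,1\}$. If $x_p\ge x_n$, the first output is $1$. Otherwise the second is $0$.

To keep the payer relation acyclic when gadgets are connected in cycles, put a buffer before every gadget input. Its first layer consists of two new nodes, built as in (R).

- In the linear case they use $1-x_n$ and $1-x_p$. They are rails with bounds below $\lambda'$.
- In the general case they use $(1-x_n)/(1-x_p)$ and its reciprocal. They are rails with bounds close to $E+1/\nu^2<1/2$.

Now regard these two nodes as the only inputs. Lemma 6 gives a gadget that restores the bound $w$. The buffer copies the values $0$ and $1$, and its original inputs are not payers.

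Replace each gate of a Pure-Circuit instance by its buffered gadget. For fixed $E$ the gadgets are fixed finite objects, so this takes polynomial time. Every $E$-solution decodes to a solution of the instance. ∎

### 4.4 Noise cancellation

An input that should be high can lie anywhere in $[H,1]$, so its default $1-x_p$ can lie anywhere in $[0,E]$. This uncertainty weakens an AND gate that simply adds two defaults. The next lemma removes most of it.

**Lemma 8.** Take the conditions of (AND), with $\mathcal A$ being "some input is $0$". Linear gadgets supply nonnegative combinations $D$ of terms $1-x_k$ that fall by ratios arbitrarily close to
$$V_0=\frac{H(1-w+E)}{2E}.$$

*Proof.* For each input wire $(p,n)$, put $d_0=1-x_p$ and attach a chain of $N$ nodes. Node $k+1$ has gate $d_k/E$, and $d_{k+1}$ is one minus its value. Every $E$-solution satisfies
$$d_k+Ed_{k+1}\ge EH,\qquad d_{k+1}\le E+\max(0,\,1-d_k/E).\tag{7}$$
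Let $D$ be the sum, over both wires, of $\sum_{k=0}^NE^kd_k$.

*Upper bound.* Put $S_k=\sum_{j=k}^NE^{j-k}d_j$. We claim that $S_k\le\max(d_k,E)+E^2/H$. This is clear for $k=N$. By backward induction and (7),
$$S_k=d_k+ES_{k+1}\le d_k+E^2+\max(0,E-d_k)+\frac{E^3}H=\max(d_k,E)+\frac{E^2}H.$$
Under $\mathcal B$ both wires have $d_0\le E$, so $D\le2E/H$.

*Lower bound.* Under $\mathcal A$, one wire has $d_0\ge1-w$. In its chain, group the remaining terms into pairs $(1,2),(3,4),\ldots$. In the other chain use the pairs $(0,1),(2,3),\ldots$. Each index $k<N$ starts exactly one pair, so (7) gives
$$D\ge1-w+EH\sum_{k<N}E^k=1-w+E(1-E^N).$$
Let $N$ grow. ∎

## 5. Hardness below $\beta$

We verify the hypotheses of Lemma 7 in the linear case. As $w\downarrow\lambda$, we have $1-w\to t$.

**(AND).** The ratio $V_0$ tends to $H(t+E)/(2E)$, which exceeds $1/t$ by (2). So (R), applied to the numerator $D$, gives $h<E+t=\lambda'$. Lemma 6 applies.

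**(TEST).** Put $a=1-\sqrt{tE}$. Let $\mathcal B_1$ be $x_p\ge a$, and let $\mathcal B_2$ be $x_n\le a$. One of them holds whenever $x_p\ge x_n$. Let $\mathcal A$ be "the wire is $0$".

For $\mathcal B_1$, the expression $1-x_p$ falls by $(1-w)/\sqrt{tE}$, which tends to $\sqrt{t/E}$. For $\mathcal B_2$, the expression $1-x_n$ rises by $\sqrt{t/E}$. By (2), both ratios exceed $1/t$ for $w$ near $\lambda$. So (R) gives $\min(g,h)<\lambda'$ in each case, and Lemma 6 applies.

This completes the proof of Theorem A. ∎

## 6. Hardness below $\gamma$

We verify the hypotheses of Lemma 7 in the general case.

### 6.1 The condition (AND)

Let the input wires be $(p_1,n_1)$ and $(p_2,n_2)$. Let $\mathcal A$ be "some input is $0$" and $\mathcal B$ be "both are $1$". We need a second cancellation gadget. Write
$$d_i=1-x_{p_i},\qquad P_i=x_{n_i}d_i\qquad(i=1,2).$$
Since $w(1-w)>EH$, there is a rational $\eta\in(0,1)$ with $w\big((1-\eta)(1-w)+\eta E\big)\ge EH$. For $\{i,j\}=\{1,2\}$, create a node $c_i$ with gate
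$$\frac{P_i}{w\big((1-\eta)d_j+\eta E\big)},$$
and put $X_i=P_i+E\,x_{n_j}(1-x_{c_i})$. Then $X=X_1+X_2$ is an admissible numerator.

Under $\mathcal B$, the gate of $c_i$ is at least $P_i/(wE)$, and $P_i\le wE$. So $1-x_{c_i}\le1+E-P_i/(wE)$. Since $x_{n_j}\le w$, we get $X_i\le wE(1+E)$.

Under $\mathcal A$, say wire $j$ is $0$. Then $X_j\ge P_j\ge H(1-w)$. The gate of $c_i$ is at most $P_i/(EH)$, so $1-x_{c_i}\ge H-P_i/(EH)$. Since $x_{n_j}\ge H$, we get
$$X_i\ge P_i+EH(1-x_{c_i})\ge EH^2.$$

Therefore $X$ falls by
$$W=\frac{H(1-w)+EH^2}{2wE(1+E)}.$$
As $w\downarrow y$, we have $W\to(s+H^2)/(2y(1+E))$ and $V_0\to(s+H)/2$. By (3), for $w$ near $y$,
$$W>2.455,\qquad V_0>1.223.$$
The estimates below use $E\le0.2713$.

*Bounding $h$.* Applying (R) to $X$ gives $h\le E+1/W<0.68$. Applying it to $X/(1-x_n)$, with $n$ a down-rail, gives
$$(h-E)(1-h)\le E/W<0.1106.$$
The left side is concave in $h$. It exceeds $0.1106$ at $h=0.487$ and at $h=0.68$. Hence $h<0.487$, and
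$$c:=H(1-h)/E>1.3778.$$

*Bounding $g$.* Apply (R) to $x_p(1-x_n)/D$, where $p$ is an up-rail, $n$ is a down-rail and $D$ comes from Lemma 8. It gives $g\le E+g/(cV_0)$. Since $cV_0>1.685$, we get $g<0.668$. By (6),
$$(1-E/g)(1-g)\le E/c<0.197.$$
The left side is concave in $g$. It exceeds $0.197$ at $g=0.5$ and at $g=0.668$. Hence $g<0.5$.

So $\max(g,h)<z$, and Lemma 6 proves (AND).

### 6.2 The condition (TEST)

Take an equally spaced grid $w=a_0<\dots<a_r=H$. For $0\le j<r$, let $\mathcal B_j$ be the condition
$$(x_p\ge a_j\ \text{ or }\ j=0)\quad\text{and}\quad(x_n\le a_{j+1}\ \text{ or }\ j=r-1).$$
If $x_p\ge x_n$, then $\mathcal B_j$ holds for a cell $[a_j,a_{j+1}]$ nearest to $x_p$. Let $\mathcal A$ be "the wire is $0$". We show that every pair $(\mathcal A,\mathcal B_j)$ is separable once $w$ is near $y$ and $r$ is large.

**Step 1: inequalities for $g$ and $h$.** Fix $j$. We have $h\le a_{j+1}$, because either the input $n$ is a down-rail with this bound, or $a_{j+1}=H$.

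The input factor $x_p$ rises by $a_j/w$, and $1-x_p$ falls by $(1-w)/(1-a_j)$. For $j=0$ these ratios equal $1$, and we use constants instead. Put
$$\Pi=\max\Big\{\frac{1-w}{1-a_j},\ \frac{1-g}E\Big\}\cdot\frac{1-h}E.$$
Let $Y$ be a falling factor that realizes the maximum. Let $p'$ be an up-rail and $n'$ a down-rail. The node $n'$ differs from $p$ and $p'$, because it is high under $\mathcal A$. Apply (R) to the three gates
$$\frac{x_{p'}(1-x_{n'})}{Y},\qquad\frac{x_{n'}Y}{1-x_{n'}},\qquad\frac{x_p(1-x_{n'})}{Y}.$$
This gives
$$g\le E+\frac g{H\Pi},\qquad h\le E+\frac h{H\Pi},\qquad g\le E+\frac w{a_j\Pi}.\tag{8}$$

**Step 2: passing to a limit.** Suppose the claim fails. Then there is a sequence of non-separable pairs with $w\to y$ and $r\to\infty$. By Lemma 6, each has $\max(g,h)\ge z$.

Pass to a subsequence along which $g$, $h$, $\Pi$ and $a_j$ converge, and let $g,h,\Pi,a$ now denote the limits. Then $h\le a$, so the definition of $\Pi$ gives
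$$\Pi\ge\nu,\qquad E^2\Pi\ge(1-g)(1-h).$$
The last inequality of (8) gives $(g-E)h\le y/\Pi$.

Define $M$ by $1/\Pi=H(M-E)/M$. The first two inequalities of (8) say that $g,h\le M$. The inequality $\Pi\ge\nu$ says that $M\le m$. Thus
$$0.53<z\le M\le m.$$

**Step 3: reduction to one variable.** Put $b=M-E$, $\xi=(g-E)/b$ and $\zeta=(h-E)/b$. Then $\xi,\zeta\in[0,1]$ and $\zeta\le h/M$. So
$$\xi\zeta\le\frac{y}{\Pi bM}=\frac{yH}{M^2}.$$
Moreover,
$$(1-g)(1-h)=(H-b\xi)(H-b\zeta)\ge(H-b)(H-b\xi\zeta),$$
because the difference of the last two products is $Hb(1-\xi)(1-\zeta)$. Combining these facts,
$$E^2\ \ge\ \frac{(1-g)(1-h)}\Pi\ \ge\ \Psi(M):=H^2\,\frac{(M-E)(1-M)}M\Big(1-\frac{y(M-E)}{M^2}\Big).\tag{9}$$

**Step 4: $\Psi$ decreases on $[0.53,m]$.** Its logarithmic derivative is
$$-\frac{M^2-E}{M(M-E)(1-M)}+\frac{y}{M^3\big(1-y(M-E)/M^2\big)}\,(M-2E).$$
On this interval $M^2>E$ and $M(M-E)(1-M)\le1/8$. So the first term is at most $-8(M^2-E)$.

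Since $(M-E)/M^2\le1/(4E)<1$, the coefficient of $M-2E$ is positive and less than $8y/(1-y)<8$. Also $M-2E<M^2-E$, because $E>1/4$. So the derivative is negative.

Finally, $H(m-E)/m=1/\nu$, which gives $\Psi(m)=E^2+\Delta/\nu$. Since $E<\gamma$, Lemma 1 gives $\Delta>0$. Hence
$$\Psi(M)\ge\Psi(m)>E^2,$$
contradicting (9).

This proves (TEST) and completes the proof of Theorem B. ∎

## 7. Two-action polymatrix games

We prove Theorem C with the same three steps: tighten, take cores, tighten.

Let player $i$ use her first action with probability $(1+x_i)/2$, where $x_i\in[-1,1]$. The payoff advantage of that action is an affine function
$$\Gamma_i(x)=c_i+\sum_jw_{ij}x_j.$$
Payoffs lie in $[0,1]$, so $|c_i|+\sum_j|w_{ij}|\le1$. Her regret is $(|\Gamma_i|-x_i\Gamma_i)/2$.

Fix rationals $\varepsilon\in\big((3\sqrt3-5)/2,\,1/8\big)$ and $\delta>0$. It suffices to find an $(\varepsilon+\delta/2)$-Nash equilibrium.

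Put $f(a)=1-2\varepsilon/a$ for $a>0$, and $f(a)=-\infty$ otherwise. On $(0,\infty)$ the function $f$ is increasing and concave. It has two fixed points $1-\kappa<\kappa$, and $f(a)>a$ exactly between them. The lower bound on $\varepsilon$ says that $\kappa<\sqrt3-1$, that is, $\kappa/(2+\kappa)<1-\kappa$.

Choose a rational $r$ between these last two numbers. Put $\alpha=(1+r)/2$ and $\alpha'=(1-r)/2$. Then
$$f(r)\le r,\qquad \alpha'\kappa\le r.$$

**Tightening.** For a box $\prod_i[l_i,u_i]\subseteq[-1,1]^n$, let $a_i$ and $b_i$ be the maxima of $\Gamma_i$ and $-\Gamma_i$ on it. Call the box *stable* if, for all $i$,
$$u_i\ge f(a_i)-\delta,\qquad -l_i\ge f(b_i)-\delta.$$
The full cube is stable. At a stable point every regret is at most $\varepsilon+\delta/2$.

Call the box *tight* if $l_i<u_i$ implies $u_i<f(a_i)$ and $-l_i<f(b_i)$. In that case $a_i,b_i>0$. Moving offending endpoints inward, as in TIGHTEN, makes a stable box tight and stable in polynomial time.

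Suppose a tight box has largest half-width $\omega>0$, attained at $i$. Then $(a_i+b_i)/2\le\omega$, so concavity gives
$$\omega<\tfrac12\big(f(a_i)+f(b_i)\big)\le f(\omega).$$
Hence
$$1-\kappa<\omega<\kappa.\tag{10}$$

**Cores.** In a tight stable box, replace each interval $[l,u]$ by
$$[l',u']=[l,u]\cap\Big[\frac{\alpha'u-r}\alpha,\ \frac{\alpha'l+r}\alpha\Big].$$
The second interval is nonempty, because $\alpha'(u-l)\le2\alpha'\kappa\le2r$. Its left end is at most $u$ and its right end is at least $l$, because $\alpha-\alpha'=r$ and $|l|,|u|\le1$. So the core is nonempty.

If $\omega$ and $\omega'$ are the old and new half-widths, then $\omega'\le\omega$ and $\alpha\omega'\le r-\alpha'\omega$. Hence $\omega'\le r$.

**The new box is stable.** Every point $x$ in it satisfies $\alpha'u_j-\alpha x_j\le r$ and $\alpha x_j-\alpha'l_j\le r$. Use the first inequality when $w_{ij}\ge0$ and the second otherwise, and sum with weights $|w_{ij}|$. Adding $(\alpha'-\alpha)c_i\le r|c_i|$ gives $\alpha'a_i-\alpha\Gamma_i(x)\le r$. So the new maximum $b_i'$ of $-\Gamma_i$ satisfies
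$$\alpha'a_i+\alpha b_i'\le r.$$
If $l_i'=l_i$ or $b_i'\le0$, the stability condition at $l_i'$ is immediate. Otherwise $l_i<u_i$ and $l_i'=(\alpha'u_i-r)/\alpha$. Tightness and concavity then give
$$\alpha'u_i+\alpha f(b_i')\le\alpha'f(a_i)+\alpha f(b_i')\le f(r)\le r.$$
This says that $f(b_i')\le-l_i'$. The upper endpoint is symmetric.

Now tighten again. All half-widths are at most $r<1-\kappa$, so by (10) the result is a point. It is stable, and so it is an $(\varepsilon+\delta/2)$-Nash equilibrium. ∎
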